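\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Envy-Freeness for Random Non-Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $n$ agents have arbitrary valuations over bundles of $m$ items, where $n$ divides $m$, and that the items are renamed uniformly at random, independently for each agent. Manurangsi~\cite{Man26} recently showed that an envy-free allocation then exists with probability $1 - O(n^2/m^{1/180})$. His proof uses hypercontractivity and the spectra of generalized Johnson graphs. We give a short elementary proof, which also improves the failure probability to $4n^2/m^{1/6}$.

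We apply Chebyshev's inequality directly to the number of balanced envy-free allocations. Symmetry gives the first moment exactly, and we bound the second by writing the items in an array and rotating its columns.
\end{abstract}

\section{Introduction}\label{sec:intro}

A division of indivisible items is \emph{envy-free (EF)} if nobody would rather have someone else's share. Some instances admit no such division, so it is natural to ask whether a random instance does. This question was first studied by Dickerson et al.~\cite{DGK14} and is now well understood for additive valuations. Benad\`e et al.~\cite{BHPV24} proposed a model in which it can be asked for every valuation, however the items interact.

\paragraph{Random Renaming Model.}
Let $[n]$ be the set of agents and $[m]$ the set of items. Agent $i$ is given an arbitrary \emph{base valuation} $v_i : 2^{[m]} \to \R$. Permutations $\pi_1, \dots, \pi_n$ are drawn independently and uniformly from the symmetric group $S_m$, and agent $i$ values a bundle $S \subseteq [m]$ at $v_i(\pi_i^{-1}(S))$. An \emph{allocation} $A = (A_1, \dots, A_n)$ partitions $[m]$ into one bundle per agent. It is EF if
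\[
  v_i(\pi_i^{-1}(A_i)) \ge v_i(\pi_i^{-1}(A_j)) \qquad \text{for all } i, j \in [n].
\]
The valuation $v_i(S) = |S|$ shows that we must require $n \mid m$. We put $q := m/n$, call an allocation \emph{balanced} if all its bundles have $q$ items, and let $\cU$ be the set of balanced allocations.

\paragraph{Our Main Result.}
Answering a question of Benad\`e et al., Manurangsi~\cite[Theorem~1.1]{Man26} proved that for all $n \ge 3$ and all base valuations, an EF allocation fails to exist with probability $O(n^2/m^{1/180})$. We give a simpler proof of this theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $n \ge 2$, let $m$ be a positive multiple of $n$, and let $v_1, \dots, v_n : 2^{[m]} \to \R$ be arbitrary. In the random renaming model, a balanced envy-free allocation exists with probability at least
\[
  1 - \frac{4n^2}{m^{1/6}}.
\]
\end{theorem}

Thus $m = \omega(n^{12})$ items suffice, in place of $m = \omega(n^{360})$. Apart from the inequalities of Chebyshev and Cauchy--Schwarz, the only result we quote is the Chernoff bound for a hypergeometric random variable.

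\subsection{Related Work}\label{subsec:related}

\paragraph{The Random Renaming Model.}
For two agents, Benad\`e et al.~\cite{BHPV24} obtained the failure probability $1/(m/2+1)$, which is better than ours in that case. They also showed that $m = \omega(n^2)$ suffices for order-consistent valuations, and that EF allocations can fail to exist with constant probability when $m = O(n^2)$.

The closest work is~\cite{Man26}, which contains the only earlier proof we know for general $n$ and general valuations. It replaces envy-freeness by a stronger condition: each agent's own bundle, and no other, must lie in a small top fraction of her ranking of all $q$-sets. The first moment then requires small-set expansion of the Kneser graph, which is derived from hypercontractivity. The second moment requires the Expander Mixing Lemma and estimates for all eigenvalues of a generalized Johnson graph. Both moments are taken over a specially selected family of allocations. We keep the plan of~\cite{Man26}, namely a second moment computation that factors over the agents, but we need none of these ingredients.

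\paragraph{Asymptotic Envy-Freeness for Additive Valuations.}
For random additive valuations, the number of items needed for envy-freeness was studied in~\cite{DGK14,MS20,MS21,BG22}. Two ideas that we use come from the version of this problem for groups of agents. Manurangsi and Suksompong~\cite{MS17} used symmetry to bound the probability that a fixed allocation is EF. G\"olz et al.~\cite{GIMS25} ran the second moment method on allocations whose bundles intersect almost evenly, an idea also used in~\cite{Man26}. Our Definition~\ref{def:mixed} is a one-sided form of their $\delta$-intersection balanced condition.

\paragraph{Projection Inequalities.}
One step of our proof says that a symmetric function of many independent variables has little correlation with any function of a small fraction of them. This is a classical projection argument; see H\'ajek~\cite{Haj68}, Efron and Stein~\cite{ES81}, and Dembo, Kagan and Shepp~\cite{DKS01}. We prove the form we need in a few lines. What is new here is the array that makes this argument apply to a pair of allocations.

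\subsection{Proof Overview}\label{subsec:overview}

\paragraph{The Second Moment Method.}
Once ties are broken, an agent has exactly one favorite among the $n$ bundles of a balanced allocation. By symmetry, it is her own bundle with probability exactly $1/n$, whatever her valuation. Each balanced allocation therefore gives all agents their favorites with probability exactly $n^{-n}$. It remains to show that for most pairs $A, B \in \cU$, an agent's being satisfied with $A$ is almost uncorrelated with her being satisfied with $B$.

\paragraph{Rotating Columns.}
Write the items in an $n \times q$ array whose rows are the bundles of $B$. For a typical pair, all intersections $A_j \cap B_\ell$ have about the same size, so we can arrange for almost every column to lie inside a single bundle of $A$. In the following example, an entry $j$ stands for an item of $A_j$.
\[
\begin{array}{c@{\qquad}cc|cccccc}
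  B_1 & 1 & 1 & 1 & 1 & 2 & 2 & 3 & 3 \\
  B_2 & 2 & 3 & 1 & 1 & 2 & 2 & 3 & 3 \\
  B_3 & 3 & 2 & 1 & 1 & 2 & 2 & 3 & 3
\end{array}
\]
Cyclically rotating a column to the right of the bar changes $B$ but not $A$. If there were no columns to the left of the bar, we could rotate all columns at once. This would fix $A$ and pass the bundles of $B$ around the agents, so the two events would be exactly independent. In general, any correlation has to come from the few columns on the left. Seen from $B$, these columns are no different from any others, so they account for only a small part of the variance.

\section{Preliminaries}\label{sec:prelim}

We read the indices of bundles modulo $n$. For $A \in \cU$ and $\tau \in S_m$, we write $\tau A := (\tau(A_1), \dots, \tau(A_n))$. The \emph{cyclic shifts} of $A$ are the $n$ allocations $(A_{1+s}, \dots, A_{n+s})$ with $s \in \Z_n$.

\subsection{Good Allocations}\label{subsec:good}

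Before drawing the permutations, fix for each agent $i$ a strict linear order $\succ_i$ on the $q$-subsets of $[m]$ by sorting them according to $v_i$, with ties broken arbitrarily. We say that $A \in \cU$ is \emph{good for $i$} if $\pi_i^{-1}(A_i) \succ_i \pi_i^{-1}(A_j)$ for all $j \ne i$. An allocation that is good for every agent is EF. Define
\[
  X_i(A) := n \cdot \I[A \text{ is good for } i] - 1,
\]
a random variable that depends only on $\pi_i$.

\begin{lemma}\label{lem:symmetry}
The following hold for every agent $i$, all $A, B \in \cU$, and all $\tau \in S_m$.
\begin{enumerate}
  \item[(a)] For every value of $\pi_i$, the sum of $X_i$ over the cyclic shifts of $A$ is zero.
  \item[(b)] The pairs $(X_i(\tau A), X_i(\tau B))$ and $(X_i(A), X_i(B))$ have the same distribution.
  \item[(c)] $\Prb[A \text{ is good for } i] = 1/n$. Hence $\E[X_i(A)] = 0$ and $\E[X_i(A)^2] = n - 1$.
\end{enumerate}
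\end{lemma}

\begin{proof}
Exactly one cyclic shift of $A$ hands agent $i$ her favorite among the bundles of $A$, which gives~(a). Replacing $A, B$ by $\tau A, \tau B$ has the same effect as replacing $\pi_i$ by $\tau^{-1}\pi_i$, which is again uniform. This gives~(b). Since $S_m$ acts transitively on $\cU$, part~(b) shows that all cyclic shifts of $A$ are equally likely to be good for $i$. Exactly one of them is good, so~(c) follows.
\end{proof}

\subsection{Mixed Pairs of Allocations}\label{subsec:mixed}

\begin{definition}[cf.~\cite{GIMS25}]\label{def:mixed}
Let $k$ be a positive integer. A pair $A, B \in \cU$ is \emph{$k$-mixed} if
\[
  |A_j \cap B_\ell| \ge \left(1 - \frac{1}{k}\right)\frac{q}{n} \qquad \text{for all } j, \ell \in [n].
\]
\end{definition}

\begin{proposition}[Chernoff bound~{\cite[Theorems~2.1 and~2.10]{JLR00}}]\label{prop:chernoff}
If $H$ is a hypergeometric random variable with mean $\mu$ and $0 \le \delta \le 1$, then $\Prb[H \le (1 - \delta)\mu] \le \exp(-\delta^2 \mu / 2)$.
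\end{proposition}

If $A, B \in \cU$ are independent and uniform, then each $|A_j \cap B_\ell|$ is hypergeometric with mean $q/n = m/n^2$. A union bound over $j$ and $\ell$ yields
\begin{equation}\label{eq:unmixed}
  \Prb_{A, B}[A, B \text{ is not $k$-mixed}] \le n^2 \exp\!\left(-\frac{m}{2n^2k^2}\right).
\end{equation}

\section{Proof of Main Theorem via a Correlation Bound}\label{sec:main-proof}

\subsection{The Correlation Bound}

The theorem rests on one lemma, which we prove in Section~\ref{sec:correlation}.

\begin{lemma}\label{lem:correlation}
If $A, B \in \cU$ is a $k$-mixed pair, then $\E[X_i(A) X_i(B)] \le (n-1)/\sqrt{k}$ for every agent $i$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:correlation}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varepsilon := n^2/m^{1/6}$ and $k := \lceil m^{1/3} \rceil$. There is nothing to prove unless $\varepsilon \le 1/4$, so assume this. Let $Z$ be the number of allocations in $\cU$ that are good for every agent.

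By Lemma~\ref{lem:symmetry}(c), a fixed allocation is good for $i$ with probability $1/n$, and
\[
  \Prb[A \text{ and } B \text{ are both good for } i] = \frac{1 + \E[X_i(A) X_i(B)]}{n^2}.
\]
As the agents are independent, $\E[Z] = |\cU|\, n^{-n}$ and
\[
  \frac{\E[Z^2]}{(\E[Z])^2} = \frac{1}{|\cU|^2} \sum_{A, B \in \cU} \; \prod_{i=1}^n \bigl(1 + \E[X_i(A) X_i(B)]\bigr).
\]
Each factor in the product lies in $[0, n]$, because the probability above is at most $1/n$. For a $k$-mixed pair, each factor is at most $1 + n/\sqrt{k}$ by Lemma~\ref{lem:correlation}. Hence~\eqref{eq:unmixed} gives
\begin{equation}\label{eq:ratio}
  \frac{\E[Z^2]}{(\E[Z])^2} \le \left(1 + \frac{n}{\sqrt{k}}\right)^n + n^{n+2} \exp\!\left(-\frac{m}{2n^2k^2}\right).
\end{equation}

The first term is at most $e^{n^2/\sqrt{k}} \le e^{\varepsilon} \le 1 + 2\varepsilon$. For the second, $m^{1/6} = n^2/\varepsilon \ge 16$ implies $k^2 \le 2m^{2/3}$, so
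\[
  \frac{m}{2n^2k^2} \ge \frac{m^{1/3}}{4n^2} = \frac{n^2}{4\varepsilon^2} \ge \frac{n^2}{\varepsilon} \ge n^2 + \frac{1}{\varepsilon}.
\]
Since $n^{n+2} \le n^{2n} \le e^{n^2}$, the second term in~\eqref{eq:ratio} is at most $e^{-1/\varepsilon} \le \varepsilon$. Chebyshev's inequality now gives
\[
  \Prb[Z = 0] \le \frac{\Var(Z)}{(\E[Z])^2} \le 3\varepsilon.
\]
Whenever $Z > 0$, a balanced EF allocation exists.
\end{proof}

\section{Proof of the Correlation Lemma}\label{sec:correlation}

\begin{proof}[Proof of Lemma~\ref{lem:correlation}]
Fix the agent $i$ and write $X := X_i$.

\medskip\noindent\textbf{The array.}
Let $t := \min_{j, \ell} |A_j \cap B_\ell|$ and $r := q - nt$. Since the pair is $k$-mixed, $0 \le r \le q/k$. We place the items in an $n \times q$ array whose $\ell$-th row consists of the items of $B_\ell$. For each $j \in [n]$, fill $t$ columns with items of $A_j$, using $t$ items of $A_j \cap B_\ell$ in row $\ell$. Each $B_\ell$ has $r$ items left over, and these fill the remaining $r$ columns. Let $J_1 \subseteq [q]$ be the set of these last columns, so that every column outside $J_1$ lies within one bundle of $A$. As $kr \le q$, we can extend $J_1$ to a list of pairwise disjoint sets $J_1, \dots, J_k \subseteq [q]$, each of size $r$.

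\medskip\noindent\textbf{Averaging over rotations.}
For $x \in \Z_n^q$, let $\rho_x \in S_m$ send the item in position $(\ell, c)$ to the item in position $(\ell + x_c, c)$. Thus $\rho_x$ rotates column $c$ by $x_c$ places, and $\rho_x \rho_y = \rho_{x+y}$. For $J \subseteq [q]$, define
\[
  G_J := \{x \in \Z_n^q : x_c = 0 \text{ for all } c \in J\}
  \qquad \text{and} \qquad
  Y_J := \frac{1}{|G_J|} \sum_{x \in G_J} X(\rho_x B).
\]
These averages have three properties.
\begin{enumerate}
  \item[(i)] \emph{$Y_\emptyset = 0$.} As $x$ runs through a coset of $\{(s, \dots, s) : s \in \Z_n\}$ in $\Z_n^q$, the allocation $\rho_x B$ runs through the cyclic shifts of one allocation. By Lemma~\ref{lem:symmetry}(a), each coset contributes zero.

  \item[(ii)] \emph{$\E[Y_J Y_{J'}] = \E[X(B)\, Y_{J \cap J'}]$.} By Lemma~\ref{lem:symmetry}(b), $\E[X(\rho_x B) X(\rho_y B)] = \E[X(B) X(\rho_{y-x} B)]$. Average this over independent uniform $x \in G_J$ and $y \in G_{J'}$, for which $y - x$ is uniform on $G_{J \cap J'}$.

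  \item[(iii)] \emph{$\E[X(B)\, Y_J]$ depends only on $|J|$.} If $|J| = |J'|$, let $\tau \in S_m$ permute the columns of the array so as to take $J$ to $J'$, keeping each item in its row. Then $\tau B = B$, and $\tau$ maps $\{\rho_x B : x \in G_J\}$ bijectively onto $\{\rho_x B : x \in G_{J'}\}$. Apply Lemma~\ref{lem:symmetry}(b).
\end{enumerate}

\noindent\textbf{Bounding the correlation.}
By~(ii) and~(iii), there is a number $\beta$ such that $\E[Y_{J_a}^2] = \E[X(B)\, Y_{J_a}] = \beta$ for all $a \in [k]$. By~(i) and~(ii), $\E[Y_{J_a} Y_{J_b}] = 0$ for $a \ne b$. Therefore
\[
  0 \le \E\!\left[\bigl(X(B) - Y_{J_1} - \dots - Y_{J_k}\bigr)^2\right] = (n - 1) - 2k\beta + k\beta,
\]
that is, $\beta \le (n-1)/k$.

Finally, if $x \in G_{J_1}$, then $\rho_x$ only rotates columns that lie within a bundle of $A$, so $\rho_x A = A$. Lemma~\ref{lem:symmetry}(b) then gives $\E[X(A) X(B)] = \E[X(A) X(\rho_x B)]$. Averaging over $x \in G_{J_1}$ and using the Cauchy--Schwarz inequality, we conclude that
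\[
  \E[X(A) X(B)] = \E[X(A)\, Y_{J_1}] \le \sqrt{(n-1)\beta} \le \frac{n-1}{\sqrt{k}}. \qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the existence of EF allocations under random renaming follows from symmetry and one correlation inequality. The variance bound also counts these allocations. When $m = \omega(n^{12})$ and no $v_i$ has ties among $q$-sets, with high probability a $(1 + o(1))\, n^{-n}$ fraction of all balanced allocations are EF.

Manurangsi~\cite{Man26} asked whether $m = \omega(n^2)$ suffices for arbitrary valuations, which would match the lower bound of~\cite{BHPV24}. Theorem~\ref{thm:main} narrows the gap but leaves this question open.

\end{document}
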